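\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fil}{\mathsf{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert's Fifth Problem without Local Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local group whose left uniformity is finite-dimensional is locally isomorphic to a topological group. In the locally complete case this group can be taken to be the product of a Lie group and a non-archimedean group, twisted by a bounded central cocycle.
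\end{abstract}
\maketitle

\section{Introduction}

\noindent
We use the term {\em local group\/} as van den Dries and Goldbring do in \cite{DG}. Thus a local group is a hausdorff space with a two-sided identity $1$, a continuous two-sided inversion, and a continuous product with open domain, such that $(xy)z=x(yz)$ as soon as $xy$, $yz$ and one of the two sides are defined. Topological groups are hausdorff and count as local groups. Throughout, $G$ is a local group, {\em neighborhood\/} means symmetric open neighborhood of $1$, and $T,U,V,W$ denote neighborhoods. The {\em restriction\/} $G|U$ keeps the products that begin and end in $U$. Local groups with isomorphic restrictions are {\em locally isomorphic}.

Let $Y$ be a subset of $G$ close to $1$. A cover of $Y$ is {\em uniform\/} if, for some $W$, each set $yW\cap Y$ with $y\in Y$ lies in a member of the cover. Let $\udim Y$ be the least $n$ such that every uniform cover of $Y$ has a uniform refinement in which no point belongs to more than $n+1$ members. This is Isbell's large dimension \cite{Is} of the left uniformity. The {\em uniform dimension of $G$\/} is the least value of $\udim V$ for small neighborhoods $V$. For locally compact $G$ it is the usual dimension. It is also finite for any group with a compatible left-invariant metric of finite Nagata dimension. We call $G$ {\em locally complete\/} if the closure of some neighborhood is complete for the two-sided uniformity. Locally compact local groups are locally complete, and so are all Raikov complete groups, in particular all Polish groups.

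Two basic questions about a local group are whether it is locally isomorphic to a topological group, and whether it is locally isomorphic to a Lie group. For locally compact $G$ they are answered in \cite{DG} and \cite{Go}. We answer them for finite-dimensional $G$, with no assumption of compactness, connectedness or metrizability.

\begin{thm}\label{glob}
If $G$ has finite uniform dimension, then $G$ is locally isomorphic to a topological group.
\end{thm}

\noindent
This comes from a structure theorem. A topological group $N$ is {\em non-archimedean\/} if its open subgroups form a base at $1$. Let $L$ be a simply connected Lie group and $\fz$ the center of its Lie algebra. A {\em cocycle\/} is a continuous map $\omega: N\times N\to\fz$ with
$$\omega(1,1)=0,\qquad \omega(p,q)+\omega(pq,r)=\omega(q,r)+\omega(p,qr).$$
It makes the space $L\times N$ into a topological group $L\times_\omega N$, with product
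$$(l,p)(m,q)=(lm\exp\omega(p,q),\,pq).$$

\begin{thm}\label{main}
Suppose $G$ is locally complete. Then $G$ has uniform dimension $n<\infty$ if and only if it is locally isomorphic to $L\times_\omega N$, for some simply connected Lie group $L$ of dimension $n$, non-archimedean group $N$, and bounded cocycle $\omega$.
\end{thm}

\noindent
Recall that $G$ has {\em no small subgroups\/} if some neighborhood contains no nontrivial subgroup.

\begin{cor}\label{nss}
Suppose $G$ is locally complete, of finite uniform dimension, and either has no small subgroups or is locally connected. Then $G$ is locally isomorphic to a Lie group.
\end{cor}

\begin{cor}\label{conn}
A connected Raikov complete group of finite uniform dimension is locally compact.
\end{cor}

\noindent
The method also works at large scale.

\begin{thm}\label{large}
Let $G$ be a topological group generated by a connected neighborhood $V$. If the word metric of $V$ has finite asymptotic dimension, then there is $d$ such that every $V^r$ is covered by finitely many left translates of $V^d$.
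\end{thm}

\noindent
Then $V^d$ is an approximate subgroup, so Hrushovski's description of approximate subgroups by quasi-homomorphisms into Lie groups \cite{Hr} applies to it.

\medskip\noindent
Finite-dimensional locally compact groups are described in \cite{MZ}: locally they are direct products of a Lie group and a totally disconnected group. That the groups with zero-dimensional uniformity are the non-archimedean ones is also known; see \cite{MS}. Beyond local compactness, the closest earlier result is that of Gleason and Palais \cite{GP}: a locally path connected group whose compact subsets have bounded dimension is a Lie group. Banakh and Zdomskyy \cite{BZ} replaced paths by continua. These theorems use a weaker notion of dimension than ours, but they assume that nearby points are joined by small compact connected sets. Here no compact sets are given, and the main task, carried out in Section~\ref{slide}, is to produce them. Our proof uses \cite{DG} and \cite{MZ}, and it does not recover the theorem of \cite{DG} for infinite-dimensional locally compact $G$.

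Covering dimension cannot replace uniform dimension. The Polish group $\{x\in\ell^2:\ kx_k\in\Z \text{ for all } k\ge1\}$ is one-dimensional \cite{DGK} and has no small subgroups, but it is totally disconnected and not discrete. We show at the end of the paper that Theorem~\ref{glob} also fails for covering dimension, and that the cocycle in Theorem~\ref{main} cannot be omitted.

\section{Colorings and completions}

\noindent
By \cite{Go}, Lemma 2.5, we can fix a neighborhood $O$ such that products of at most $100$ elements of $O$ are defined and independent of bracketing. If $G$ is a group we take $O=G$. We compute inside $O$, and tacitly take neighborhoods so small that the products we need lie there.

A set $A$ is {\em $U$-small\/} if $A^{-1}A\subseteq U$. A {\em $W$-walk\/} of length $r$ is a sequence $x_0,\dots,x_r$ with all $x_i^{-1}x_{i+1}\in W$. Both notions are invariant under left translation. Put
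$$V[W]:=\{\text{endpoints of $W$-walks in $V$ that start at }1\}.$$
Given a coloring of $Y$, two points of $Y$ are in the same {\em $W$-cell\/} if a monochromatic $W$-walk in $Y$ joins them. A $W$-small subset of $Y$ meets at most one $W$-cell of each color. The three lemmas of this section are local forms of standard facts.

\begin{lemma}\label{color}
We have $\udim Y\le n$ if and only if for each $U$ there are $W$ and a coloring of $Y$ by $0,\dots,n$ whose $W$-cells are $U$-small.
\end{lemma}

\begin{proof}
Given such a coloring, take $T\subseteq U$ with $T^2\subseteq W$. The sets $AT\cap Y$, with $A$ a cell, form a uniform cover by $U^3$-small sets, and each point is in at most $n+1$ of them.

Conversely, take a uniform cover by $U$-small sets with multiplicity at most $n+1$, and $W$ such that each $yW^{n+1}\cap Y$ lies in a member. Let $S_j(y)$ be the set of members containing $yW^j\cap Y$. Color $y$ by the least $j\le n$ for which $S_{j+1}(y)$ has at least $n+1-j$ elements. Then $S_j(y)=S_{j+1}(y)$ has exactly $n+1-j$ elements. If $y'\in yW$ also has color $j$, then $S_{j+1}(y)\subseteq S_j(y')$, so $S_j(y)=S_j(y')$. Hence each $W$-cell lies in a member of the cover.
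\end{proof}

\begin{lemma}\label{complete}
If $G$ has finite uniform dimension, then some restriction of $G$ has an injective continuous multiplicative map into a locally complete local group of finite uniform dimension.
\end{lemma}

\begin{proof}
Let $X$ be the completion of $O^4$ for the two-sided uniformity, and $X_j$ the closure of $O^j$ in $X$. Inversion is uniformly continuous. For $i+j\le4$ the product $O^i\times O^j\to O^{i+j}$ preserves Cauchy nets. Indeed, let $(x_\alpha)$ and $(y_\alpha)$ be Cauchy and let $U$ be given. Take $y$ with $y_\alpha\in yU$ eventually, and $W$ with $y^{-1}Wy\subseteq U$. Then eventually
$$(x_\alpha y_\alpha)^{-1}(x_\beta y_\beta)=y_\alpha^{-1}(x_\alpha^{-1}x_\beta)y_\alpha\cdot y_\alpha^{-1}y_\beta\in U^4,$$
and the right-handed condition is symmetric. So the operations extend continuously to $X_j\to X_j$ and $X_i\times X_j\to X_{i+j}$, and the group identities persist.

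The interior $\widehat G$ of $X_1$, with the products that land in $\widehat G$, is therefore a local group containing $O$ as a dense subspace. The closures of the neighborhoods of $G$ form a base at $1$ in $\widehat G$. Hence near $1$ the two-sided uniformity of $\widehat G$ is that of $X$, and $\widehat G$ is locally complete. A coloring as in Lemma~\ref{color} passes from a neighborhood $Y$ of $G$ to its closure: give each point the color of a sufficiently close point of $Y$.
\end{proof}

\begin{lemma}\label{top}
If some restriction $G|V$ has an injective multiplicative map into an abstract group, then $G$ is locally isomorphic to a topological group.
\end{lemma}

\begin{proof}
Identify $V$ with its image, take $T$ with $T^3\subseteq V$, and let $G'$ be the group generated by $T$. For $g\in T$ and $U\subseteq T$ there is $W$ with $gWg^{-1}\subseteq U$. By induction on word length this holds for all $g\in G'$. So the neighborhoods contained in $T$ form a base at $1$ for a group topology on $G'$, and $G'|T=G|T$.
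\end{proof}

\section{Sliding chains}\label{slide}

\noindent
In this section we show that in finite uniform dimension the endpoints of fine walks are asymptotically precompact. Otherwise any chain could be slid off itself near any of its points, and we use such motions to lower the homological dimension one step at a time until it is zero. The principle that a top-dimensional set cannot be moved off itself lies behind the results of \cite{GP} and \cite{BZ}. Here the left uniformity need not be compatible with conjugation, so a motion that is small at one point may be large at others. We therefore use a separate motion for each cell of a coloring.

A {\em $k$-simplex\/} is a set of $k+1$ points, and a {\em $k$-chain\/} is a finite sum of $k$-simplices with coefficients in $\Z/2$. The boundary $\partial$ is the usual one, and is zero on $0$-chains. The {\em support\/} $|z|$ of a chain $z$ is the union of its simplices. We call $z$ {\em $W$-fine\/} if its simplices are $W$-small. A map $f$ on points induces a chain map $f_*$, with degenerate simplices counted as zero. For two maps $f,g$ on a finite set, linearly ordered in any way, the {\em prism\/}
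$$\Pi\{x_0<\dots<x_k\}:=\sum_{i=0}^k\{fx_0,\dots,fx_i,gx_i,\dots,gx_k\}$$
satisfies $\partial\Pi+\Pi\partial=f_*+g_*$. The following condition is a discrete form of Alexandroff's criterion for dimension at most $k$:

\medskip
\begin{quote}
$\Fil_k(Y;W,U)$: for every $W$-fine $(k+1)$-chain $c$ in $Y$ there is a $U$-fine $(k+1)$-chain $c'$ with $\partial c'=\partial c$ and $|c'|\subseteq|\partial c|$.
\end{quote}

\medskip\noindent
It persists when $W$ shrinks. A $W$-walk from $x$ to $y$ gives a $W$-fine $1$-chain with boundary $\{x\}+\{y\}$, so
\begin{equation}\label{zero}
\Fil_0(V;W,U)\ \Longrightarrow\ V[W]\subseteq U.
\end{equation}

\begin{lemma}\label{base}
If $Y$ has a coloring by $0,\dots,n$ with $U$-small $W$-cells, then $\Fil_n(Y;W,UWU)$ holds.
\end{lemma}

\begin{proof}
Let $c$ be a $W$-fine $(n+1)$-chain in $Y$ and $b:=\partial c$. Choose a point in each cell, taking it in $|b|$ whenever the cell meets $|b|$. Let $f$ collapse each cell to its chosen point. Each simplex of $c$ meets at most $n+1$ cells, so $f_*c=0$ and $f_*b=0$. For the prism between the identity and $f$ we get $b=\partial\Pi b$. The chain $\Pi b$ is $UWU$-fine and supported in $|b|$.
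\end{proof}

\begin{lemma}\label{erase}
Let $k\ge1$ and assume $\Fil_k(Y;W^2,U)$. Let $z$ be a $W$-fine $k$-chain, $A$ a set, and $1=g_0,g_1,\dots,g_r=g$ elements such that
\begin{enumerate}
\item for each $y\in|z|$, the sequence $g_0y,\dots,g_ry$ is a $W$-walk in $Y$;
\item $gAU$ meets neither $|z|$ nor any of the sets $g_i|\partial z|$.
\end{enumerate}
Then there is a $U$-fine $(k+1)$-chain $e$ such that $|e|\subseteq|z|$, every simplex of $e$ meets $A$, and $|z+\partial e|\cap A=\emptyset$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the sum over $i<r$ of the prisms between the left translations by $g_i$ and $g_{i+1}$. By (1), $\Pi z$ is a $W^2$-fine chain in $Y$. Its boundary is
$$b:=z+gz+\Pi\partial z.$$
Take a $U$-fine chain $c$ with $\partial c=b$ and
$$|c|\ \subseteq\ |b|\ \subseteq\ |z|\cup g|z|\cup\bigcup_i g_i|\partial z|.$$
Let $c_0$ be the sum of those simplices of $c$ that meet $gA$. They lie in $gAU$, so by (2) they lie in $g|z|$. A $k$-simplex that meets $gA$ has the same coefficient in $\partial c_0$ as in $\partial c=b$, and by (2) this is its coefficient in $gz$. Thus $e:=g^{-1}c_0$ is as required.
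\end{proof}

\begin{lemma}\label{lower}
Let $k\ge1$, and suppose we are given neighborhoods with
$$W_0\subseteq\dots\subseteq W_{n+1}\subseteq T,\qquad T^2\subseteq V\subseteq Z,\qquad Z^3\subseteq Y,$$
such that
\begin{enumerate}
\item $\Fil_k(Y;W_j^2,W_{j+1})$ holds for $j=0,\dots,n$;
\item $Z$ has a coloring by $0,\dots,n$ with $T$-small $W_{n+1}$-cells;
\item for no $W$ is $V[W]$ covered by finitely many left translates of $T^2$.
\end{enumerate}
Then $\Fil_{k-1}(Z;W_0,V^7)$ holds.
\end{lemma}

\begin{proof}
Let $z_0$ be a $W_0$-fine $k$-chain in $Z$ and $b:=\partial z_0$. Call a cell of (2) {\em remote\/} if it contains a point $x$ with $xV^3\cap|b|=\emptyset$. We construct $W_j$-fine chains $z_j$ with boundary $b$, for $j\le n+1$, such that $|z_{j+1}|\subseteq|z_j|$ and $|z_{j+1}|$ meets no remote cell of color $j$.

Suppose $z_j$ is given, and let $A$ be a remote cell of color $j$ that meets $|z_j|$. Take $x\in A$ with $xV^3\cap|b|=\emptyset$, and put $z:=x^{-1}z_j$. Since $|z|$ is finite, there is $W$ with $y^{-1}Wy\subseteq W_j$ for all $y\in|z|$. By (3) there is a $W$-walk $1=g_0,\dots,g_r=g$ in $V$ with $g\notin|z|T^2$.

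We apply Lemma~\ref{erase} to $z$ and $x^{-1}A$, with $W_j,W_{j+1}$ in the roles of $W,U$. Its first condition holds by the choice of $W$ and because $g_i|z|\subseteq Z^3$. For the second, note that $g(x^{-1}A)W_{j+1}\subseteq gT^2$. This set misses $|z|$ by the choice of $g$. If it met $g_ix^{-1}|b|$, then $x^{-1}|b|$ would meet $g_i^{-1}gT^2\subseteq V^3$, contrary to the choice of $x$.

Translating back by $x$, we obtain a $W_{j+1}$-fine chain $e_A$ supported in $|z_j|$, all of whose simplices meet $A$, such that $|z_j+\partial e_A|$ misses $A$. As $W_{j+1}\subseteq W_{n+1}$, the support of $e_A$ meets no other cell of color $j$. So we can take
$$z_{j+1}:=z_j+\sum_A\partial e_A,$$
the sum being over the finitely many cells $A$ just considered.

No point of $|z_{n+1}|$ is in a remote cell. Hence there is $f:|z_{n+1}|\to|b|$ with $f(x)\in xV^3$ for all $x$, and $f(x)=x$ on $|b|$. The chain $f_*z_{n+1}$ is $V^7$-fine, is supported in $|b|$, and has boundary $b$.
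\end{proof}

\begin{prop}\label{key}
Suppose $G$ has finite uniform dimension. Then there is $V$ such that for every $U$, some $V[W]$ is covered by finitely many left translates of $U$.
\end{prop}

\begin{proof}
Suppose not. Then for each $V$ there is $T$ with $T^2\subseteq V$ that satisfies (3) of Lemma~\ref{lower}. Take neighborhoods $Y_0,\dots,Y_n$ with $\udim Y_n\le n$ and $Y_{k-1}^3\subseteq Y_k$. We show by downward induction on $k$ that for every $U$ there is $W$ with $\Fil_k(Y_k;W,U)$.

For $k=n$, use Lemmas~\ref{color} and~\ref{base}. Assume the claim for some $k\ge1$, and let $U$ be given. Choose $V\subseteq Y_{k-1}$ with $V^7\subseteq U$, and then $T$ as above. Choose $W_{n+1}\subseteq T$ and a coloring of $Y_{k-1}$ by $0,\dots,n$ with $T$-small $W_{n+1}$-cells. By the inductive assumption we can choose $W_n,\dots,W_0$ in turn, with $W_j\subseteq W_{j+1}$ and $\Fil_k(Y_k;W_j^2,W_{j+1})$. Lemma~\ref{lower} gives $\Fil_{k-1}(Y_{k-1};W_0,U)$.

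By the case $k=0$ and \eqref{zero}, every $U$ contains some $Y_0[W]$. So $V=Y_0$ satisfies the conclusion after all, a contradiction.
\end{proof}

\begin{cor}\label{C}
Suppose $G$ is locally complete and of finite uniform dimension. Then every sufficiently small $V$ has the following property:
\begin{enumerate}
\item[(C)] there is a compact $E\subseteq\overline V$ such that for every $U$, some $V[W]$ is contained in $EU$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $V_1$ be as in Proposition~\ref{key}, shrunk so that its closure is complete, and let $V^2\subseteq V_1$. If $1=g_0,\dots,g_r=g$ is a $W$-walk in $V$, then $g^{-1}g_r,\dots,g^{-1}g_0$ is a $W$-walk in $V_1$ from $1$ to $g^{-1}$. So $V_1[W]$ contains both $V[W]$ and its inverse. It follows that an ultrafilter containing all the sets $\overline{V[W]}$ is Cauchy on both sides, and therefore converges to a point of $E:=\bigcap_W\overline{V[W]}$. In particular $E$ is compact. If all the sets $V[W]\setminus EU$ were nonempty, an ultrafilter containing them would converge to a point of $E$ outside the open set $EU$, which is absurd.
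\end{proof}

\section{Paths in local groups}

\noindent
Let $G^p$ be $G$ with the topology generated by the path components of open sets. A continuous map from a locally path connected space into $G$ is continuous into $G^p$. Hence $G^p$ is a locally path connected local group. The next result is a local version of the theorem of Gleason and Palais. The construction of cubes in its proof is taken from \cite{BZ}.

\begin{prop}\label{GP}
If $G$ has finite uniform dimension, then $G^p$ is locally isomorphic to a Lie group.
\end{prop}

\begin{proof}
Let $Y$ be a neighborhood with $\udim Y\le n$. Its compact subsets have covering dimension at most $n$. We claim that for some $V$, the path component of $1$ in $V$ lies in a continuous image of a cube.

Suppose not. We construct continuous maps $f_k:[0,1]^k\to Y$ under which opposite faces have disjoint images, starting with $f_0=1$. Given $f_k$, with image $P$, take $V$ so small that $PV\subseteq Y$ and the images of opposite faces stay disjoint after right multiplication by $V$. Since $P^{-1}P$ is a continuous image of a cube, there is a path $\gamma$ in $V$ with $\gamma(0)=1$ and $\gamma(1)\notin P^{-1}P$. Then $f_{k+1}(t,s):=f_k(t)\gamma(s)$ is as required. Now cover the image of $f_{n+1}$ by finitely many relatively open sets, with multiplicity at most $n+1$, none of which meets the images of two opposite faces. The preimage of this cover contradicts Lebesgue's covering theorem. This proves the claim.

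A continuous image of a cube is compact and metrizable in $G^p$, and the topologies of $G$ and $G^p$ agree on it. So $G^p$ is locally compact, locally connected and finite-dimensional. By \cite{DG}, Theorem 1.1, a locally compact local group is locally isomorphic to a topological group. By \cite{MZ}, p.~185, a locally compact, locally connected, finite-dimensional group is a Lie group.
\end{proof}

\noindent
Assume $G$ has finite uniform dimension. Let $L$ be the simply connected Lie group locally isomorphic to $G^p$, with Lie algebra $\fl$, and identify a restriction of $L$ with one of $G^p$. Let $\Lambda$ be the exponential of a small closed ball about $0$ in $\fl$. Since $\Lambda$ is compact, $G$ and $L$ induce the same topology on it. By the definition of $G^p$ there is a neighborhood $V_0$ in $G$ such that
\begin{equation}\label{paths}
\text{every path in $V_0$ that starts at $1$ lies in $\Lambda$.}
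\end{equation}
Take $T$ with $T^3\subseteq V_0$. Let $B\subseteq T$ be the exponential of an open ball about $0$, with $B^2\subseteq\Lambda$, and let $V_1\subseteq T$ be a neighborhood disjoint from the compact set $\Lambda\setminus B$. Then $V_1\cap\Lambda\subseteq B$, and by \eqref{paths},
\begin{equation}\label{normal}
gBg^{-1}\subseteq\Lambda\qquad(g\in V_1).
\end{equation}
So $V_1\cap\Lambda$ is a normal sublocal group with normalizing neighborhood $V_1$, in the sense of \cite{Go}, \S2. The quotient construction given there yields a local group $Q$ and an open continuous multiplicative map $\pi$ from a restriction of $G$ to $Q$, such that $\pi(x)=\pi(y)$ if and only if $x^{-1}y\in\Lambda$.

We need a uniform version of Gleason's cross-section theorem \cite{Gl2}.

\begin{lemma}\label{section}
There is a map $\sigma$ from a neighborhood in $Q$ to $G$, uniformly continuous for the left uniformities, with $\pi\sigma=\mathrm{id}$ and $\sigma(1)=1$.
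\end{lemma}

\begin{proof}
Give $L$ a left-invariant Riemannian metric $d$, with closed balls $B(t)$ about $1$. For small $r$, each nonzero continuous $\varphi\ge0$ supported in $B(r)$ has a center of mass $\beta(\varphi)\in B(r)$, the unique minimizer of $x\mapsto\int d(x,l)^2\varphi(l)\,dl$; see \cite{Ka}. It depends continuously on $\varphi$ for the supremum norm, and it commutes with left translations.

Take $r$ so small that $B(3r)\subseteq V_1\cap\Lambda$, and take $V$ with $V^2\cap\Lambda\subseteq B(r)$. We can arrange that $VB(3r)$ lies in the domain of $\pi$. Let $f$ be a left uniformly continuous function with values in $[0,1]$, with $f(1)=1$ and $f=0$ outside $V$. For $g\in V$ put $\varphi_g(l):=f(gl)$ if $l\in B(3r)$, and $\varphi_g(l):=0$ for all other $l\in L$. Then $\varphi_g$ is continuous and supported in $B(r)$. On the open set where $f>1/2$, define
$$s(g):=g\,\beta(\varphi_g).$$
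Clearly $\pi s=\pi$. If $g,g'$ are in this set and $\pi(g)=\pi(g')$, then $g'=gm$ with $m\in B(r)$, and $\varphi_{g'}(l)=\varphi_g(ml)$ for all $l$. Hence $\beta(\varphi_{g'})=m^{-1}\beta(\varphi_g)$ and $s(g')=s(g)$.

The functions $\varphi_g$ are equicontinuous and $\varphi_g(1)>1/2$. So they lie in a compact set of nonzero functions, on which $\beta$ is uniformly continuous. As $w\to1$ we have $l^{-1}wl\to1$ uniformly for $l\in B(3r)$. Thus $\|\varphi_{gw}-\varphi_g\|_\infty\to0$ uniformly in $g$, and so
$$s(g)^{-1}s(gw)=\beta(\varphi_g)^{-1}\,w\,\beta(\varphi_{gw})\to1$$
uniformly in $g$. Since $\pi$ is open, $\sigma(\pi g):=s(g)s(1)^{-1}$ defines a map as required.
\end{proof}

\noindent
The last lemma adapts Gleason's construction of arcs \cite{Gl1}, with property (C) in place of local compactness.

\begin{lemma}\label{arcs}
Let $Q$ be a local group in which all sufficiently small neighborhoods have property {\rm(C)} and contain no nonconstant path starting at $1$. Then every neighborhood in $Q$ contains an open subgroup.
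\end{lemma}

\begin{proof}
Let $V$ be so small that the assumptions apply to $V^2$ and $V^3$. If for some $W\subseteq V$ no $W$-walk from $1$ leaves $V$, then $V[W]$ is an open subgroup, as one sees by translating, concatenating and reversing walks. So suppose that for every $W\subseteq V$ some $W$-walk from $1$ leaves $V$. Choose a shortest one, $x^W_0,\dots,x^W_{m(W)}$. It lies in $V^2$, and $m(W)\to\infty$ as $W$ shrinks.

Fix an ultrafilter on the set of these $W$ that contains $\{W:\ W\subseteq U\}$ for each $U$. Limits and the words ``almost all'' refer to it. Let $E$ be the compact set that (C) gives for $V^2$. Any family of points $y^W\in V^2[W]$ then has a limit in $E$. For $0<t<1$ let $S^W_t\subseteq V$ be the set of endpoints of $W$-walks from $1$ of length at most $t\,m(W)$, and put
$$K_t:=\{y:\ \text{for each $U$, the set $yU$ meets $S^W_t$ for almost all $W$}\}.$$
This is a closed subset of $E$, and it contains the limit of any family $y^W\in S_t^W$. Hence an open set containing $K_t$ contains $S^W_t$ for almost all $W$.

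Each $K_t$ is connected. For suppose it is the disjoint union of closed sets $A\ni1$ and $A'$, and take $U$ with $AU^2\cap A'U=\emptyset$. For almost all $W$ we have $W\subseteq U$ and $S^W_t\subseteq AU\cup A'U$. Every point of $S^W_t$ is joined to $1$ by a $W$-walk within $S^W_t$, so $S^W_t$ misses $A'U$. Thus $A'=\emptyset$.

Reversing and concatenating walks gives $K_t^{-1}=K_t$ and $K_sK_t\subseteq K_{s+t}$ for $s+t<1$. So $K:=\bigcap_tK_t$ is a compact connected subgroup of $Q$, contained in $\overline V$. A nontrivial compact connected group contains an arc \cite{Gl1}, which can be translated to start at $1$. Hence $K=\{1\}$, and by compactness every neighborhood contains some $K_t$.

Now put $\gamma(t):=\lim x^W_{\lfloor t\,m(W)\rfloor}\in V^3$ for $0\le t\le1$. If $|s-t|<\varepsilon<1$, then $\gamma(s)^{-1}\gamma(t)\in K_\varepsilon$. So $\gamma$ is a path with $\gamma(0)=1$ and $\gamma(1)\notin V$, a contradiction.
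\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be locally complete and of finite uniform dimension, and take $L,\Lambda,B,Q,\pi,\sigma$ as in the previous section. Let $V$ be small and have property (C), with compact set $E$ (Corollary~\ref{C}). Let $V'$ be a neighborhood in $Q$ with $\sigma(V')\subseteq V\cap V_0$. For each $W$ there is $W'$ such that $\sigma$ takes $W'$-walks in $V'$ to $W$-walks in $V$, and then $V'[W']\subseteq\pi(V[W])$. Hence $V'$ has property (C), with the compact set $\pi(E)\cap\overline{V'}$. If $\gamma$ is a path in $V'$ from $1$, then $\sigma\gamma$ lies in $\Lambda$ by \eqref{paths}, so $\gamma$ is constant. By Lemma~\ref{arcs}, $Q$ has arbitrarily small open subgroups. Let $N$ be one of them. It is a non-archimedean group, and we shrink it freely below. The elements
$$c(p,q):=\sigma(p)\sigma(q)\sigma(pq)^{-1}\qquad(p,q\in N)$$
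lie in $\Lambda$, depend continuously on $(p,q)$, and are as close to $1$ as we wish.

Next we make $\sigma(N)$ commute with $B$. By \eqref{normal}, conjugation by $g\in V_1$ is a continuous local homomorphism $B\to\Lambda$. It is therefore smooth, and its derivative $\Ad(g)$ satisfies
$$\Ad(g)X=\log\big(g\exp(X)g^{-1}\big)\qquad(X\in\log B).$$
So near $1$ we have a continuous multiplicative map $\Ad$ from $G$ to $\Aut(\fl)$, which on $\Lambda$ is the usual adjoint representation. The Lie algebra of $\Aut(\fl)$ is $\Der(\fl)$, and $\ad\fl$ is an ideal in it. Let $\rho$ be a local homomorphism from $\Aut(\fl)$ to a Lie group $M$ whose derivative is the quotient map $\Der(\fl)\to\Der(\fl)/\ad\fl$. Near the identity, the kernel of $\rho$ is parametrized homeomorphically by $X\mapsto\exp(\ad X)$, for small $X$ in a linear complement of $\fz$ in $\fl$.

Since $\rho\Ad$ kills each $c(p,q)$, the map $\rho\Ad\sigma:N\to M$ is a homomorphism. It is trivial for small $N$, because $M$ has no small subgroups. Thus $\Ad\sigma(q)=\exp(\ad X(q))$ with $X$ continuous and $X(1)=0$. Replace $\sigma(q)$ by $\exp(-X(q))\sigma(q)$. This is still a continuous section, and now $\Ad\sigma(q)$ is the identity, so $\sigma(q)$ commutes with $B$.

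For the new section $\Ad c(p,q)$ is the identity. Hence $c=\exp\omega$ for a continuous $\omega:N\times N\to\fz$ with small values. Associativity of $\sigma(p)\sigma(q)\sigma(r)$ shows that $\omega$ is a cocycle. Near $1$, the map
$$L\times_\omega N\to G,\qquad(l,q)\mapsto l\,\sigma(q)$$
is continuous and multiplicative, with continuous inverse $g\mapsto(g\,\sigma(\pi g)^{-1},\pi g)$. So it is a local isomorphism.

It remains to show that any group $H=L\times_\omega N$ as in the theorem has uniform dimension $n:=\dim L$. Every neighborhood contains an $n$-cube, which gives the lower bound. For the upper bound, write $\sigma(q)=(1,q)$ and identify $L$ with $L\times\{1\}$. Let $Y=C\times N$, where $C\subseteq L$ is compact with $1$ in its interior. As $\omega$ is bounded, some compact $C'\subseteq L$ contains $C\exp(-\omega(N\times N))$. Given $U$, color $C'$ by $0,\dots,n$ so that its $W^3$-cells are $U$-small, for some $W\subseteq U$. Take an open subgroup $N'$ of $N$ with $\sigma(N')\subseteq W$, and fix representatives $p$ for its left cosets. Each point of $Y$ is uniquely of the form $\sigma(p)\,l\,\sigma(q)$ with such a $p$, $l\in C'$ and $q\in N'$. Give it the color of $l$. Put $W':=W\cap(L\times N')$. Along a $W'$-walk $p$ is constant, and the middle factors form a $W^3$-walk. So the $W'$-cells of $Y$ are $U^3$-small, and $\udim Y\le n$.
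\end{proof}

\begin{proof}[Proof of Theorem~\ref{glob}]
By Lemma~\ref{complete} and Theorem~\ref{main}, some restriction of $G$ has an injective multiplicative map into a group $L\times_\omega N$. Now use Lemma~\ref{top}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nss}]
We may assume $G=L\times_\omega N$, and must show that $N$ is discrete. This is clear if $G$ is locally connected. Suppose $N$ is not discrete. Given $\varepsilon>0$, take an arbitrarily small open subgroup $N'$ with $\|\omega\|\le\varepsilon$ on $N'\times N'$, and take $q\ne1$ in $N'$. In the group $\fz\times_\omega N$ write $(0,q)^j=(a_j,q^j)$ for $j\in\Z$. Then $\|a_{i+j}-a_i-a_j\|\le\varepsilon$ for all $i,j$. Hence $a:=\lim_{j\to\infty} a_j/j$ exists, and $\|a_j-ja\|\le\varepsilon$ for all $j\in\Z$. The powers of $(\exp(-a),q)$ in $G$ are the elements $(\exp(a_j-ja),q^j)$. So every neighborhood in $G$ contains a nontrivial subgroup.
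\end{proof}

\begin{proof}[Proof of Corollary~\ref{conn}]
Let $G$ be such a group, and identify a restriction of it with one of $H=L\times_\omega N$. As $L$ is simply connected, its local inclusion extends to a continuous homomorphism $\phi:L\to G$. For small $N$, the formula $\phi(l,q):=\phi(l)\sigma(q)$ extends this to a homomorphism $H\to G$ that is a local homeomorphism. For every open subgroup $N'$ of $N$, the subgroup $\phi(L\times N')$ is open, hence equal to $G$. Thus $\phi(L)$ is dense. So $\sigma(N)$ is central in $G$, and $N$ is abelian.

Let $\beta(p)$ be the average of $q\mapsto\omega(p,q)$ for an invariant mean on $N$. Then $\beta$ is bounded and $\omega(p,q)=\beta(p)+\beta(q)-\beta(pq)$. Taking $p=q$ shows that $\|\beta\|\le\varepsilon$ on any subgroup where $\|\omega\|\le\varepsilon$. So $q\mapsto(\exp(-\beta(q)),q)$ is a continuous homomorphism, and we may assume $H=L\times N$.

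The kernel $D$ of $\phi$ is discrete and normal, so it commutes with $L$. It projects densely into $N$, since $H=D\,(L\times N')$ for every open subgroup $N'$. For small $N'$, the group $D\cap(L\times N')$ projects injectively onto a discrete central subgroup of $L$, and so is finitely generated. Thus $N'$ has a dense finitely generated subgroup $\Gamma$. Choose an open subgroup $N''\subseteq N'$ for which $\Gamma\cap N''$ has least rank. Then every open subgroup of $N''$ has finite index in it, so $N''$ is precompact. Hence $G$ is locally precompact. Being complete, it is locally compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let the asymptotic dimension be $n$. This means that for every $s$ there are $t$ and a coloring of $G$ by $0,\dots,n$ with $V^t$-small $V^s$-cells. Suppose the conclusion fails. We show by downward induction on $k$ that for every $s\ge1$ there is $u$ with $\Fil_k(G;V^s,V^u)$. For $k=n$ this is Lemma~\ref{base}.

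Assume it for some $k\ge1$. Choose $s=s_0\le\dots\le s_{n+1}$ such that $\Fil_k(G;V^{2s_j},V^{s_{j+1}})$ holds for all $j\le n$. Choose $t\ge s_{n+1}$ and a coloring with $V^t$-small $V^{s_{n+1}}$-cells. Finally choose $r>2t$ such that $V^r$ is not covered by finitely many left translates of $V^{2t}$. As $V^r$ is connected, $V^r[W]=V^r$ for every $W$. So Lemma~\ref{lower} applies with $Y=Z=G$, $W_j=V^{s_j}$, $T=V^t$, and $V^r$ in the role of $V$. It gives $\Fil_{k-1}(G;V^s,V^{7r})$.

For $k=0$ and $s=1$ we get $G=G[V]\subseteq V^u$ by \eqref{zero}, a contradiction.
\end{proof}

\noindent
We finish with the two examples promised in the introduction.

First, the cocycle is needed. Let $F$ be the discrete free group of rank two. By \cite{Br} there is $h:F\to\R$ with $h(1)=0$, not within bounded distance of a homomorphism, for which $h(x)+h(y)-h(xy)$ is bounded. On $N:=\prod_{k\ge1}F$ put
$$\omega(x,y):=\sum_{k}2^{-k}\big(h(x_k)+h(y_k)-h(x_ky_k)\big).$$
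Then $H:=\R\times_\omega N$ is a Polish group of uniform dimension one. Suppose it were locally isomorphic to the direct product of a Lie group and a non-archimedean group. A small open subgroup of the second factor would be a subgroup of $H$ inside $(-1,1)\times N$ with open projection to $N$. It meets $\R$ trivially, so it is the graph of a bounded function $\beta$ with $\beta(xy)=\beta(x)+\beta(y)+\omega(x,y)$. For large $k$ the domain of $\beta$ contains the $k$th factor of $N$, and there $\beta+2^{-k}h$ is a homomorphism. This contradicts the choice of $h$.

Second, take a local Banach--Lie group that is not locally isomorphic to a topological group \cite{EK}. By Lemma~\ref{top} and the compactness theorem, each neighborhood in a countable base contains a finite set whose partial multiplication table embeds in no group. These finite sets generate a countable metrizable local group. It has covering dimension zero and is not locally isomorphic to a topological group.

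\end{document}
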